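\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Common upper bounds for the percolation thresholds\\
of the hcp and fcc lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the critical thresholds of both the hcp and the fcc lattice
satisfy $p_{c,S}\le 0.32$ for site percolation and $p_{c,B}\le 0.188$ for bond
percolation. The site bound holds for every periodic stacking of close-packed
layers, and the bond bound for every stacking. The site proof uses an interface
walk that is symmetric under the exchange of two colours. This removes the usual
requirement that growth succeed with probability $1/2$ in every direction. The
bond proof compares a two-level growth process with an exactly solved triangular
lattice. To our knowledge these are the best rigorous upper bounds for all four
thresholds. They are far less precise than the Monte Carlo estimates, and they do
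not decide whether the two bond thresholds are equal.
\end{abstract}

\section{Introduction}
\label{sec1}

The face-centered cubic (fcc) and hexagonal close-packed (hcp) lattices are
standard models for connectivity in a dense packing of grains. None of their
percolation thresholds is known exactly.

Lorenz, May and Ziff \cite{LMZ} estimated the site and bond thresholds of the
hcp lattice by simulation, finding $p^{hcp}_{c,S}=0.199\,255\,5(10)$ and
$p^{hcp}_{c,B}=0.120\,164\,0(10)$. They observed that the first is slightly
above the fcc value, while the second cannot be distinguished from it. The later
fcc estimates $0.199\,235\,17(20)$ and $0.120\,163\,77(15)$ of Xu et al.\
\cite{Xu} leave this picture unchanged.

Much less has been proved. Upper bounds in three dimensions usually come from
projecting a growing cluster onto a planar lattice, as was done for the cubic
lattice by Campanino and Russo \cite{CR}, Yu and Wierman \cite{YW}, and Gomes,
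Pereira and Sanchis \cite{GPS}. The best bond bound known to us is
$p^{fcc}_{c,B}\le0.1917$, obtained in this way by Yu and Wierman
\cite{Yu}.\footnote{We quote this figure from memory. No proof below uses it.}
We know of no bound published specifically for the hcp lattice, or for site
percolation on the fcc lattice. The basic coupling of \cite{GPS}, with Wierman's
bound $0.6795$ for the square lattice \cite{Wierman}, gives
$p_{c,S}\le1-\sqrt{1-0.6795}<0.434$ for both.

The two lattices can be treated together because they look alike when viewed
along a line of touching spheres. A close packing is a stack of triangular
layers, in which layer $k+1$ is obtained from layer $k$ by the translation
$(0,\epsilon_k/\sqrt3,\sqrt{2/3})$, with $\epsilon_k=\pm1$. Constant signs give
the fcc lattice and alternating signs give the hcp lattice. Divide each layer
into {\em rows} parallel to the first axis. Label a site by $(x,i,k)$, where
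$(i,k)\in\mathbb Z^2$ is its row and $x\in\mathbb Z+i/2$ is its position along
the row. Table \ref{neighbours} lists its twelve neighbours.

\begin{table}[ht]
\caption{Displacements from the site $(x,i,k)$ to its neighbours.}
\label{neighbours}
\centering
\begin{tabular}{|ll|}\hline\hline
Position & Displacements\\ \hline
same row & $(\pm1,0,0)$\\
across a single edge & $(0,0,1)$, $(0,0,-1)$\\
across a double edge & $(\pm\frac12,1,0)$, $(\pm\frac12,-1,0)$,
$(\pm\frac12,-\epsilon_k,1)$, $(\pm\frac12,\epsilon_{k-1},-1)$\\
\hline\hline
\end{tabular}
\end{table}

The rows are the vertices of a triangular lattice $T$. An edge of $T$ is
{\em single} or {\em double} according as a site of one row has one or two
neighbours in the other. For every stacking, each row has two single and four
double edges, and each triangle of $T$ has exactly one single edge. A set of $m$
sites in a row has $m$ neighbours across a single edge and at least $m+1$ across
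a double edge.

From this structure we prove
\begin{align}
p_{c,S}&\le0.32 &&\text{for every periodic stacking,}\label{site}\\
p_{c,B}&\le0.188&&\text{for every stacking.}\label{bond}
\end{align}
Growth along the fibres of a projection is taken from \cite{YW,GPS,Yu}. For
(\ref{site}) we combine it with a walk related to the hull-generating walk of
Ziff, Cummings and Stell \cite{ZCS} and to the harmonic explorer of Schramm and
Sheffield \cite{SS}. The symmetry argument is the one familiar from the game of
Hex \cite{Gale}. For (\ref{bond}) we extend Kuulasmaa's comparison of failure
probabilities \cite{Kuu} so that a row benefits from being entered at two sites.

Section \ref{sec2} contains the proof of (\ref{site}), Section \ref{sec3} the
proof of (\ref{bond}), and Section \ref{sec4} a discussion. Throughout, $q=1-p$.
All numbers in the proofs can be checked by hand from the formulas given.

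\section{Site percolation thresholds}
\label{sec2}

In this section $p=0.32$, $q=0.68$ and $\alpha=0.405$. We first define a random
colouring of rows in which one of two colours must travel far. We then show that
either colour can be carried by occupied sites of the packing.

\paragraph{The interface walk.}
Work in the half-plane $k\ge0$ of $T$. Give the boundary rows $(i,0)$ one colour
for $i\le0$ and the other colour for $i\ge1$. The walk starts by crossing the
boundary edge whose ends have different colours. Whenever it crosses an edge
$uv$ into a triangle $uvw$ with $w$ uncoloured, it colours $w$ as follows.
\begin{itemize}
\item If $uv$ is single, $w$ receives each colour with probability $1/2$.
\item Otherwise exactly one of $u,v$ is joined to $w$ by a double edge, and $w$
receives the colour of that row with probability $1-\alpha$.
\end{itemize}
The walk always leaves a triangle by its other two-coloured edge, and so keeps
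each colour on a fixed side. Each visited triangle has exactly two two-coloured
edges and the boundary has only one. Hence the walk never repeats a triangle and
never leaves the half-plane.

Fix $n$. A colour {\em wins}, and the walk stops, when that colour is given to a
row at $\ell^\infty$ distance at least $n$ from its own half of the boundary.
Until then, the two ends of each crossed edge are adjacent and lie within
distance $n-1$ of opposite halves. They therefore satisfy $|i|\le n$ and $k<n$.
This region is finite, so the walk does stop, and one of the colours wins with
probability at least $1/2$. Call that colour black. The construction below works
whichever half of the boundary is black.

\paragraph{The questions put to a black row.}
When $w$ is coloured from an edge with black end $v$, we say that $v$ is
{\em asked about} $w$. If $w$ becomes black, $v$ is its {\em parent}. The walk
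always turns around black rows in the same sense. Thus $v$ can be asked about
$w$ only in the triangle $vw^-w$, where $w^-$ is the neighbour of $v$ preceding
$w$ in that sense. There are three types of neighbour $w$, with the following
probabilities $s$ of becoming black:
\[
\begin{array}{lll}
\text{type I:}& vw\text{ is single},& s=\alpha;\\
\text{type II:}& w^-w\text{ is single},& s=1-\alpha;\\
\text{type III:}& vw^-\text{ is single},& s=1/2.
\end{array}
\]
Each row has two neighbours of each type.

Call the questions of type III {\em easy}. If the parent $v_0$ of $v$ is a
type III neighbour of $v$, then $v_0^-$ is of type I and is joined to $v_0$ by a
double edge. In that case the question to $v$ about $v_0^-$ is also called easy.
All other questions are {\em hard}.

{\em A black row is asked at most three hard questions.} Indeed, of its four
neighbours of types I and II, either one is its parent, which is already
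coloured, or one is the exception just described. A boundary row is asked at
most two questions of any kind.

\paragraph{Testing a row.}
A {\em window} is a set of $W\ge1$ sites in a row that has not been examined. A
test of the window succeeds if one of these sites is occupied, which has
probability $1-q^W$. On success, let $A$ consist of the occupied sites of the
window, together with the runs of occupied sites that continue outwards from its
first and last sites, when these are occupied.

Let $\Gamma,\Gamma'$ be independent, with $P(\Gamma=j)=P(\Gamma'=j)=qp^j$ for
$j\ge0$. For $W\ge2$, the size $|A|$ has the law of
$\Gamma+\Gamma'+\mathrm{Bin}(W-2,p)$ conditioned to be positive. For $W=1$ it
has the law of $1+\Gamma+\Gamma'$.

This size is stochastically smallest when $W=2$. To see this, let $f_W$ be the
mass function of the unconditioned sum. It is log-concave, being a convolution
of log-concave sequences. Therefore
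\[
f_{W+1}(j)/f_W(j)=q+p\,f_W(j-1)/f_W(j)
\]
is nondecreasing in $j$. A monotone likelihood ratio survives conditioning on
$j\ge1$ and implies stochastic order. The case $W=1$ follows in the same way
from the ratio $f_2(j-1)/f_2(j)$.

For $W=2$ we have $P(|A|=j)=(j+1)p^jq^2/(1-q^2)$. The probabilities that $|A|$
is at least $2$, $3$ and $4$ exceed $0.449$, $0.185$ and $0.072$, respectively.
Hence, for every $W$, a successful test can be coupled with a variable
$K\le|A|-1$ whose law is exactly
\begin{equation}
\mu(0)=0.551,\quad\mu(1)=0.264,\quad\mu(2)=0.113,\quad\mu(3)=0.072.
\label{mu}
\end{equation}
We think of $K$ as the number of spare sites in the row.

\paragraph{Three coins from the spare sites.}
The same spare sites must serve for all the hard questions put to a row. We
remove the resulting correlation by generating $\xi_1,\xi_2,\xi_3\in\{0,1\}$ in
turn, as follows. If $K=0$, all three are $0$. If $K\ge1$ and the earlier coins
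are all $0$, then $\xi_j=1$ with the probability in Table \ref{coins}. After the
first $1$, each remaining coin is independently $1$ with probability $1/8$.

\begin{table}[ht]
\caption{The probability that $\xi_j=1$, given $K$ and that all earlier coins
are $0$. The decimals are exact.}
\label{coins}
\centering
\begin{tabular}{|c|ccc|}\hline\hline
 & $K=1$ & $K=2$ & $K=3$\\ \hline
$j=1$ & $0.084/0.264$ & $0.041/0.113$ & $0/0.072$\\
$j=2$ & $0.057/0.180$ & $0.038/0.072$ & $0.014375/0.072$\\
$j=3$ & $0.039/0.123$ & $0.018/0.034$ & $0.038703125/0.057625$\\ \hline
$1-q^K$ & $0.32$ & $0.5376$ & $0.685568$\\ \hline\hline
\end{tabular}
\end{table}

Each denominator is $\mu(K)$ minus the numerators above it. Each numerator is
therefore the joint probability of that value of $K$ and of a first $1$ at step
$j$. The numerators in the three lines add up to $1/8$, $7/64$ and $49/512$.
Thus, when $K$ has law $\mu$, {\em the coins are independent, and each is $1$
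with probability $1/8$}. The last line of the table also shows that, in all
cases,
\begin{equation}
P(\xi_j=0\mid K,\xi_1,\dots,\xi_{j-1})\ge q^K.
\label{capacity}
\end{equation}

\paragraph{The coupling.}
We now generate the walk together with the site configuration. Every black row
$v$ will carry a set $A_v$ of its sites and a variable $K_v\le|A_v|-1$. For a
black boundary row, take any four sites, regardless of their states, and an
independent $K_v$ of law $\mu$. Suppose that $v$ is asked about $w$.

If the question is easy, then $w$ is joined by a double edge to $v$ or to its
parent. Take as window the two neighbours in $w$ of one site of that row's set.
Declare $w$ black with the required probability, $1/2$ or $\alpha$. Both are
less than the success probability $1-q^2=0.5376$ of the test.

If it is the $j$th hard question put to $v$, let $d=1$ for type I and $d=2$ for
type II. Take as window $d+K_v$ sites of $w$ adjacent to $A_v$. Generate the
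coin $\xi_j$ of $v$ and an independent coin $B$ with $P(B=0)=\frac87(1-s)$.
Declare $w$ black unless $B=\xi_j=0$. We have
\begin{equation}
\tfrac87(1-\alpha)=0.68=q,\qquad \tfrac87\alpha>0.4628>q^2 .
\label{balance}
\end{equation}
By (\ref{capacity}) and (\ref{balance}), the probability of declaring $w$ black,
given the whole past, is at most $1-q^{d+K_v}$. This is again the success
probability of the test.

In both cases we can therefore couple the declaration with the test so that $w$
is black only if the test succeeds. We do this using only the indicator of
success and independent auxiliary randomness. Given the past and the coins that
make $w$ black, the sites of $w$ then have their original law conditioned on
success. Let $A_w$ be the set $A$ of the test, and choose $K_w$ as in
(\ref{mu}). Each row is examined at most once, at the moment it is coloured, so
the sites of the packing are independently occupied with probability $p$.

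It remains to check the law of the colours. Given everything generated earlier,
$K_w$ has law $\mu$, and each coin $\xi_j$ of $w$ depends only on $K_w$ and the
previous coins of $w$. The colours thus have the same law as if every black row
received an independent copy of $(K,\xi_1,\xi_2,\xi_3)$. They depend on these
copies only through the coins, which are independent and are read at most once.
Given the previous {\em colours}, a hard question therefore gives black with
probability $1-\frac87(1-s)\cdot\frac78=s$. So the colours follow the rule of
the interface walk.

By construction, each site of $A_w$ is joined by an occupied path to a neighbour
of the set of a black row that the walk met earlier. If black wins, we can trace
these paths back to a boundary row with $|i|\le n$. Such rows carry at most
$4(n+1)$ chosen sites, which have at most $48(n+1)$ neighbours. Consequently
\begin{equation}
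\sup_z P(\text{the occupied cluster of $z$ reaches distance }n-1)
\ \ge\ \frac1{96(n+1)}
\label{arm}
\end{equation}
for every $n$, where distance is graph distance from $z$.

On a locally finite quasi-transitive graph, the left side of (\ref{arm}) decays
exponentially in $n$ whenever $p<p_{c,S}$ \cite{Men,AV}. A periodic stacking is
such a graph. Hence $p_{c,S}\le0.32$, which is (\ref{site}).

\section{Bond percolation thresholds}
\label{sec3}

In this section $p=0.188$ and $q=0.812$. Replace every bond by two opposite
arcs, independently open with probability $p$. This does not change the law of
the set of sites reached from a given finite set, since cluster growth examines
each bond in at most one direction.

\paragraph{A planar model with two levels.}
We define a random directed graph $M$ whose nodes are the pairs $(v,\ell)$,
where $v$ is a row and $\ell\in\{1,2\}$ is a {\em level}. Independently for each
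row $v$, take a length $L_v$ distributed as $1+\Gamma+\Gamma'$, with
$\Gamma,\Gamma'$ geometric as before, and a sequence of {\em slots}. Each slot
has one arc across each single edge of $v$ and two arcs across each double edge.
These arcs are independently open with probability $p$.

The node $(v,\ell)$ uses the first $\max(L_v,\ell)$ slots. For a neighbouring
row $w$, it points
\begin{itemize}
\item to $(w,1)$ if some used slot has an open arc to $w$;
\item to $(w,2)$ if $vw$ is single and two used slots have open arcs to $w$;
\item to $(w,2)$ if $vw$ is double and some used slot has both its arcs to $w$
open.
\end{itemize}
In addition, $(v,2)$ always points to $(v,1)$.

Growth in $M$ from a node $(o,2)$ can be realized in the packing, starting from
two sites of row $o$. When a row $v$ is first reached, choose one reached site
in it and follow open arcs along the row in both directions. This gives a run of
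$L_v$ reached sites, whose outgoing arcs fill the first $L_v$ slots. If $(v,2)$
is reached, then or later, two distinct sites of $v$ have been reached. When
$L_v=1$, one of them lies outside the run, and we use it for the second slot.
Different slots belong to different sites, so their arcs are independent.

It therefore suffices to bound from below, uniformly in $n$, the probability
that $(o,2)$ leads in $M$ to a row at distance $n$ from $o$ in $T$.

\paragraph{The reference model.}
Consider independent bond percolation on $T$ in which single and double edges
are {\em closed} with probabilities
\[
y_1=0.744,\qquad y_2=0.608,
\]
respectively. We use the following result of Grimmett and Manolescu
\cite[Theorem 1.6(c)]{GM}. Let the horizontal edges of the triangular lattice be
open with probability $r\in(0,1)$, and the two classes of oblique edges in strip
$k$ with probabilities $r_k,r_k'\in[0,1)$. If
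\[
\inf_k\,(r+r_k+r_k'-r\,r_kr_k'-1)>0,
\]
then each vertex lies in an infinite cluster with positive probability.

Our probabilities are $0.392$, $0.392$ and $0.256$ in every strip, and the
expression exceeds $0.0006$. So the reference model percolates for every
stacking. Fix a row $o'$ joined to $o$ by a double edge. Deleting $o'$ from an
infinite cluster leaves an infinite piece, and $T\setminus\{o'\}$ is connected.
By the Harris inequality, the cluster of $o$ in $T\setminus\{o'\}$ is infinite
with some probability $\theta>0$.

Explore this cluster as follows. At the start $o'$ is {\em finished}, $o$ is
{\em waiting} and has type 2, and all other rows are {\em fresh}. At each step,
take a waiting row $v$, examine its edges to fresh rows, and declare $v$
finished. A fresh row reached by an open edge becomes waiting, with type 1 if
the edge is single and type 2 if it is double. Stop when no row is waiting, or
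when a waiting row is at distance $n$ from $o$. The number of steps is bounded.

\paragraph{The comparison.}
Put $\gamma_1=0.08$ and $\gamma_2=0.1$. To each state of the exploration we
attach a number $V$. Give each waiting row of type $t$, independently, level 2
with probability $\gamma_t$ and level 1 otherwise. Take an independent copy of
$M$ and delete the finished rows. Then $V$ is the probability that one of the
waiting nodes is at, or leads to, a row at distance at least $n$ from $o$.

We claim that the expectation of $V$ does not increase in a step. At the end,
$V$ is $1$ if the exploration has reached distance $n$ and $0$ otherwise. The
claim thus gives $V\ge\theta$ at the start. Since $(o,2)$ points to $(o,1)$,
this is the required lower bound.

Consider the step at a row $v$ of type $t$. Condition on the levels of the other
waiting rows, and on the lengths and slots of all rows except $v$. Call a node
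{\em good} if it is at, or leads to, distance $n$ without using $v$ or a
finished row. If another waiting node is good, the events defining $V$ occur
both before and after the step. Assume that none is good.

Let $S_1$ be the set of fresh neighbours $w$ of $v$ for which $(w,1)$ is good.
Let $S_2$ be the set of those for which only $(w,2)$ is good. Write $m(w)=1$ or
$2$ according as $vw$ is single or double. After the step, the conditional
probability of failure is
\begin{equation}
\prod_{w\in S_1}y_{m(w)}\prod_{w\in S_2}
\bigl(1-\gamma_{m(w)}+\gamma_{m(w)}y_{m(w)}\bigr).
\label{after}
\end{equation}
Before the step, failure requires that $v$ point to no good node. If $N$ is the
number of slots used by $v$, the probability of failure is therefore at most
\begin{equation}
E\Bigl[\,\prod_{w\in S_1}q^{m(w)N}\prod_{w\in S_2}h_{m(w)}(N)\Bigr],
\label{before}
\end{equation}
where $h_1(N)=q^N+Npq^{N-1}$ and $h_2(N)=(1-p^2)^N$. We must show that
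(\ref{before}) is at most (\ref{after}).

Across a double edge, the first slot having an open arc has both arcs open with
probability $p/(2-p)>\gamma_2$. Hence
$h_2(N)\le1-\gamma_2+\gamma_2q^{2N}$. Insert this in (\ref{before}), and expand
these factors and the matching factors of (\ref{after}). Term by term, the
problem reduces to the case in which $S_2$ contains no double neighbour.

Suppose then that $S_1$ has $a$ double and $b$ single neighbours, and that $S_2$
has $c$ single neighbours. With $y_3=1-\gamma_1+\gamma_1y_1=0.97952$, we need
\begin{equation}
E\bigl[q^{(2a+b)N}h_1(N)^c\bigr]\le y_2^{\,a}\,y_1^{\,b}\,y_3^{\,c}.
\label{needed}
\end{equation}
A row of type 1 has a finished single neighbour, and a row of type 2 has a
finished double neighbour. So it is enough to consider $a,b,c\ge0$ with
\[
a\le4,\ b+c\le1\quad(t=1),\qquad\qquad a\le3,\ b+c\le2\quad(t=2).
\]
The ratio of the two sides of (\ref{needed}) is an average of exponentials of
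linear functions of $(a,b,c)$, and is therefore convex. We need only check the
six corners of each prism. At $(0,0,0)$ there is equality.

\paragraph{The remaining corners.}
The variable $N$ differs from $L_v$ only when $L_v=1$ and the level is 2, an
event of probability $\gamma_tq^2$. Its generating function is thus
\begin{equation}
G(x)=E[x^N]=\frac{q^2x}{(1-px)^2}-\gamma_tq^2x(1-x),
\label{gen}
\end{equation}
with
\[
G'(x)=\frac{q^2(1+px)}{(1-px)^3}-\gamma_tq^2(1-2x),\qquad
G''(x)=\frac{2pq^2(2+px)}{(1-px)^4}+2\gamma_tq^2 .
\]
The first two moments of $h_1(N)$ are
\[
H_1=G(q)+p\,G'(q),\qquad
H_2=G(q^2)+(1-q^2)G'(q^2)+p^2q^2G''(q^2).
\]
Table \ref{corners} gives the ten comparisons. In the last line for each type we
have used $h_1\le1$.

\begin{table}[ht]
\caption{Verification of (\ref{needed}). Left sides are rounded up and right
sides are rounded down.}
\label{corners}
\centering
\begin{tabular}{|cc|cc|c|}\hline\hline
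$t$ & $(a,b,c)$ & \multicolumn{2}{c|}{Left side at most} & Right side\\ \hline
1 & $(0,1,0)$ & $G(q)$   & 0.7377 & 0.7440\\
1 & $(0,0,1)$ & $H_1$    & 0.9787 & 0.9795\\
1 & $(4,0,0)$ & $G(q^8)$ & 0.1259 & 0.1366\\
1 & $(4,1,0)$ & $G(q^9)$ & 0.1005 & 0.1016\\
1 & $(4,0,1)$ & $G(q^8)$ & 0.1259 & 0.1338\\ \hline
2 & $(0,2,0)$ & $G(q^2)$ & 0.5517 & 0.5535\\
2 & $(0,0,2)$ & $H_2$    & 0.9583 & 0.9594\\
2 & $(3,0,0)$ & $G(q^6)$ & 0.1977 & 0.2247\\
2 & $(3,2,0)$ & $G(q^8)$ & 0.1239 & 0.1244\\
2 & $(3,0,2)$ & $G(q^6)$ & 0.1977 & 0.2156\\ \hline\hline
\end{tabular}
\end{table}

This proves (\ref{needed}), and with it the claim. Letting $n\to\infty$, we find
that one of the two starting sites lies in an infinite cluster with probability
at least $\theta$. Hence $p_{c,B}\le0.188$, which is (\ref{bond}).

\section{Conclusions}
\label{sec4}

We have proved that $p_{c,S}\le0.32$ and $p_{c,B}\le0.188$ on both the hcp and
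the fcc lattice. The constants are the same for the two lattices because the
proofs use only features of the row structure that all close packings share.

The larger gain is for site percolation, where the bound removes almost half of
the distance from $0.434$ to the simulated value $0.1992$. A direct comparison
with site percolation on the triangular lattice needs a success probability of
$1/2$ across every edge. The symmetric walk needs only probabilities $\alpha$
and $1-\alpha$ across the single and double edges, so the strong directions make
up for the weak ones. For bond percolation the gain over $0.1917$ is modest, but
the bound covers the hcp lattice and all other stackings, periodic or not.

These results fall short of settling the question raised in \cite{LMZ}. The
difference between the two site thresholds is still supported only by
simulation, and it remains open whether the two bond thresholds are equal.

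\end{document}
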